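# Stable Grünwald schemes of every order and their exact error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Grünwald approximations of the semigroup generated by a fractional power of a bounded group generator on a Banach space. We prove that the order-$N$ formula built on the $N$ integer shifts nearest to $\alpha/2$ is stable for every $N$ and every $\alpha>0$ that is not an odd integer. For non-integer $\alpha$ we determine its maximal error in time, up to constants, for each initial value and each mesh size. We also prove the bound $C_\alpha MN^{-1/2}(h/2)^N\|A^Nx\|$, which is sharp in both $h$ and $N$. A log-free estimate holds for every stable scheme of positive order, which proves a conjecture of Baeumer, Kovács and Sankaranarayanan in a stronger form.

## 1. Setting and previous results

Throughout, $\alpha>0$ is not an odd integer, and
$$\alpha=2q+2\varepsilon,\qquad q\in\{0,1,2,\dots\},\quad |\varepsilon|<\tfrac12 .$$
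Let $-A$ generate a $C_0$-group $G$ on a complex Banach space $X$, with $\|G(t)\|\le M$. The model case is $A=d/dy$ on $L^p(\mathbb R)$, $1\le p<\infty$, or on $C_0(\mathbb R)$.

Let $\mathcal M$ be the Banach algebra of functions $f(\theta)=\int e^{-i\theta s}\mu(ds)$, normed by the total variation of $\mu$. For $h>0$ put $f[h]=\int G(hs)\,\mu(ds)$. This is the Hille–Phillips calculus. It is an algebra homomorphism, and
$$\|f[h]\|\le M\|f\|_{\mathcal M},\qquad f(\lambda\,\cdot)[h]=f[\lambda h]\quad(\lambda>0).$$
On the subalgebra $\mathcal M_+$ given by measures on $[0,\infty)$, the same holds when $G$ is only a bounded semigroup.

Put
$$\phi(\theta)=(-1)^q(i\theta)^\alpha=|\theta|^\alpha e^{i\pi\varepsilon\operatorname{sgn}\theta}.$$
Then $S(t)=e^{-t\phi}[1]$ is the semigroup generated by $(-1)^{q+1}A^\alpha$, and $e^{-t\phi}\in\mathcal M_+$ if $\alpha<1$; see [1, §5].

A *scheme* is a function $\psi\in\mathcal M$. It defines
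$$B_h=h^{-\alpha}\psi[h],\qquad S_h(t)=e^{-tB_h},\qquad \mathcal E_h(x)=\sup_{t\ge0}\|S_h(t)x-S(t)x\| .$$
Write $\langle f\rangle(\theta)=|f(\theta)|+|\theta f'(\theta)|$, and note that $\langle fg\rangle\le\langle f\rangle\langle g\rangle$. We call the scheme

- *stable* if $\sup_{t\ge0}\|e^{-t\psi}\|_{\mathcal M}<\infty$;
- *analytic* if in addition $\sup_{t\ge0}\|t\psi e^{-t\psi}\|_{\mathcal M}<\infty$;
- *of order $\nu>0$* if, in a punctured neighbourhood of $0$, $\psi$ is $C^1$ and $\langle\psi-\phi\rangle\le C|\theta|^{\alpha+\nu}$.

For a set $P$ of $N$ integers, a Vandermonde system determines unique real weights $w_p$ with
$$\sum_{p\in P}w_pe^{pz}=\Big(\frac z{1-e^{-z}}\Big)^\alpha+O(z^N).$$
The *weighted Grünwald formula* with shifts $P$ is
$$\psi_P(\theta)=(-1)^q(1-e^{-i\theta})^\alpha\sum_{p\in P}w_pe^{ip\theta}.$$
It has order $N$, and
$$B_h=(-1)^qh^{-\alpha}\sum_{p\in P}w_p\sum_{m\ge0}(-1)^m\binom\alpha mG((m-p)h).$$

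### Previous results

**Error bounds.** Baeumer, Kovács and Sankaranarayanan [1, Corollary 5.3] combine a Grünwald-type scheme of order $N$ with a strongly A-stable Runge–Kutta method of order $\gamma$. For $t=n\tau$ they obtain
$$\|S(t)x-u_n\|\le C\Big(n^{-\gamma}\|x\|+h^N\Big|\log\frac t{h^\alpha}\Big|\,\|A^Nx\|\Big).\tag{1}$$
This is conditional on a stability hypothesis, which they verify for $N=1$, and for $N=2$ when $\alpha<2$. In [1, Remark 5.4] they conjecture that the logarithm can be removed from the first-order estimate. The logarithm persists in the later analysis of a scheme of order $\alpha$ by Baeumer, Kovács and Parry [2, §3.2].

**Stability.** For $1<\alpha<2$, Tian, Zhou and Deng [3] proved $\ell^2$-stability for $P=\{0,1\}$ and $P=\{-1,1\}$, and observed that it can fail for $P=\{-1,0,1\}$. Fourth-order $\ell^2$-stable schemes of other types appear in [4, 5]. The fifth-order scheme of [5] is reported there to be unstable.

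Consistent formulas of arbitrary order are given in [6], and for the symmetric Riesz derivative in [7]. For $\alpha<1$ one can also take fractional powers of $A(\vartheta)$-stable multistep methods [8, 9]. I know of no stability theorem for consecutive shifts that covers all orders.

**Classical analogues.** The stable maximal-order stencils for the advection equation were classified by Iserles and Strang [10]. For parabolic difference schemes in $L^p$, the description of convergence rates by Besov spaces goes back to Hedstrom, Löfström and Widlund; see [11]. The dyadic method of Section 5 comes from that theory, whose use was suggested in [1].

## 2. New results

Let $P=\{q-l,\dots,q+r\}$ with $l,r\ge0$, so that $N=l+r+1$. Call $P$ *balanced* if $|l-r|\le1$. Call it *central* if moreover $(r-l)\varepsilon\ge0$, that is, if it consists of $N$ integers nearest to $\alpha/2$.

For example, the central third-order formula for $1<\alpha<3$ has
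$$w_0=\frac{3\alpha^2-19\alpha+24}{24},\qquad w_1=\frac{\alpha(13-3\alpha)}{12},\qquad w_2=\frac{\alpha(3\alpha-7)}{24}.$$

**Theorem 1 (stability at every order).**

(a) Every balanced formula is stable and analytic, and
$$\operatorname{Re}\psi_P(\theta)\ge(1-2|\varepsilon|)\,|2\sin(\theta/2)|^\alpha .\tag{2}$$

(b) Let $q\in\{0,1\}$ and $|l-r|\ge2$. Then $\operatorname{Re}\psi_P$ takes negative values for all $\alpha\in(2q-1,2q+1)$ close enough to $1$. Thus, among these stencils, the balanced ones are exactly those that are stable throughout $0<\alpha<1$ (for $q=0$), or throughout $1<\alpha<2$ (for $q=1$).

(c) For each $N$ and all large $n$, the formula with shifts $\{q-jn:0\le j<N\}$ is stable and analytic. For $\alpha<1$ it belongs to $\mathcal M_+$.

For $\nu>0$ fix an integer $k>\nu$, and define
$$\omega_k(x,s)=\sup_{0\le u\le s}\|(I-G(u))^kx\|,\qquad \Omega_\nu(x,h)=\sup_{s\ge h}\,(h/s)^\nu\,\omega_k(x,s).$$

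**Theorem 2 (exact error).** Let $\psi$ be any stable scheme of order $\nu$. The constants below depend only on $\psi,\alpha,\nu,k,M$.

(a) For all $x\in X$ and $h>0$,
$$\mathcal E_h(x)\le C\,\Omega_\nu(x,h).$$
If $\alpha<1$ and $\psi\in\mathcal M_+$, this also holds for bounded semigroups $G$.

(b) The reverse inequality $\mathcal E_h(x)\ge c\,\Omega_\nu(x,h)$ holds for all bounded groups, all $x$ and all $h$ if and only if
$$\liminf_{\theta\to0}\frac{|\psi(\theta)-\phi(\theta)|}{|\theta|^{\alpha+\nu}}>0\qquad\text{and}\qquad\psi(\theta)\ne\phi(\theta)\ \text{ for all }\theta\neq0.\tag{3}$$

**Theorem 3 (central formulas).** For the central formula of order $N$ and $x\in D(A^N)$,
$$\mathcal E_h(x)\le C_\alpha M\,N^{-1/2}\,(h/2)^N\,\|A^Nx\|,\tag{4}$$
where $C_\alpha$ depends only on $\alpha$.

Suppose moreover that $\alpha\notin\mathbb Z$. Then (3) holds with $\nu=N$, so that
$$\mathcal E_h(x)\asymp\Omega_N(x,h)\qquad(x\in X,\ h>0).$$
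In each model case, the best constant $K$ in $\mathcal E_h(x)\le Kh^N\|A^Nx\|$ is at least $c_\alpha N^{-1/2}2^{-N}$, with $c_\alpha>0$.

**Corollary 4.** Assume the hypotheses of Theorem 2(a), and let $0<\beta\le\nu$.

(i) $\mathcal E_h(x)\le C\,\Omega_\nu(x,h)\le C'h^\beta\|A^\beta x\|$ for $x\in D(A^\beta)$.

(ii) Let $\psi$ be analytic. Let $R$ be rational, with $|R|\le1$ on $\operatorname{Re}z\le0$, $|R(\infty)|<1$ and $R(z)=e^z+O(z^{\gamma+1})$. Then for all $h,\tau>0$ and $n\ge1$,
$$\|S(n\tau)x-R(-\tau B_h)^nx\|\le C\big(n^{-\gamma}\|x\|+\Omega_\nu(x,h)\big).$$

(iii) Let $G$ be a group and assume (3). Then $\mathcal E_h(x)=O(h^\beta)$ as $h\to0$ if and only if $\omega_k(x,s)=O(s^\beta)$ as $s\to0$.

*Proof.* If $\omega_k(x,s)\le Ks^\beta$ for all $s$, then $\Omega_\nu(x,h)\le Kh^\beta$. Also $\omega_k(x,\cdot)$ is bounded and $\omega_k(x,h)\le\Omega_\nu(x,h)$. With Theorem 2 this gives (iii).

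Part (i) follows in the same way from the standard inequality $\omega_k(x,s)\le Cs^\beta\|A^\beta x\|$. That inequality is a consequence of Westphal's result that $((1-e^{-i\theta})/i\theta)^\beta\in\mathcal M_+$ [12].

For (ii), apply the following classical estimate [13, Chapter 9] to $B_h$, as in [1]. If $\|e^{-tB}\|+\|tBe^{-tB}\|\le K$ for all $t>0$, then $\|R(-\tau B)^n-e^{-n\tau B}\|\le C(R,K)n^{-\gamma}$. ∎

Parts (i) and (ii) remove the logarithm from (1), at every order. The full rate $h^N$ holds on a Besov space, which for $X=L^p(\mathbb R)$ is $B^N_{p,\infty}\supsetneq W^{N,p}=D(A^N)$. By (iii), for central formulas and non-integer $\alpha$ this is exactly the set of data with $\mathcal E_h(x)=O(h^N)$.

The scheme of [2] is analytic and has the form $\phi/(1+(i\theta)^\alpha b(\theta))$ with $b$ holomorphic near $0$. Taking $\nu=\alpha$ therefore removes the logarithm from its estimate on the line as well. Boundary value problems are not treated here.

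## 3. Multiplier estimates

Write $\Lambda_a(s)=\min(s^a,s^{-a})$ for $a,s>0$. Let $\mathcal FL^1\subset\mathcal M$ be the ideal given by absolutely continuous measures.

**Lemma 5.** Let $f$ be $C^1$ on $\mathbb R\setminus\{0\}$, with $f(0)=0$ and $\langle f\rangle(\theta)\le K\Lambda_a(\lambda|\theta|)$ for some $\lambda>0$. Then $f\in\mathcal FL^1$ and $\|f\|_{\mathcal M}\le C_aK$.

*Proof.* By dilation assume $\lambda=1$. Split $f=\sum_{j\in\mathbb Z}f_j$ with a smooth dyadic partition of unity. The Carlson–Beurling inequality [1, Proposition 2.1] gives
$$\|f_j\|_{\mathcal M}\le C\|f_j\|_2^{1/2}\|f_j'\|_2^{1/2}\le C_aK2^{-a|j|}.$$
Now sum over $j$. ∎

Applied to $e^{-\phi}-e^{-\theta^2}$, the lemma shows that $e^{-t\phi}\in\mathcal FL^1$ for $t>0$. Its norm is independent of $t$, by dilation.

The next lemma is [1, Theorem 4.1] with one constant tracked.

**Lemma 6.** Let $\psi$ be $2\pi$-periodic and absolutely continuous. Suppose that on $[-\pi,\pi]$
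$$|\psi|\le C_0|\theta|^\alpha,\qquad \operatorname{Re}\psi\ge c_0|\theta|^\alpha,\qquad|\psi'|\le K|\theta|^{\alpha-1},$$
with $c_0>0$ and $K\ge1$. Then $\|e^{-t\psi}\|_{\mathcal M}+\|t\psi e^{-t\psi}\|_{\mathcal M}\le C(\alpha,c_0,C_0)K$ for all $t\ge0$.

*Proof.* Choose $p\in(1,2]$ with $p(\alpha-1)>-1$. The periodic Carlson inequality [1, Theorem 2.4] gives, with norms over one period,
$$\|f\|_{\mathcal M}\le\|f\|_\infty+C_p\|f\|_p^{1-1/p}\|f'\|_p^{1/p}.$$
Both functions in question satisfy $|f|\le Ce^{-ct|\theta|^\alpha}$ and $|f'|\le CKt|\theta|^{\alpha-1}e^{-ct|\theta|^\alpha}$. Hence $\|f\|_p\le Ct^{-1/(\alpha p)}$ and $\|f'\|_p\le CKt^{(1-1/p)/\alpha}$. The powers of $t$ cancel. ∎

Finally, for any scheme put
$$E_t=e^{-t\psi}-e^{-t\phi}=(\phi-\psi)J_t,\qquad J_t=t\int_0^1e^{-t(s\psi+(1-s)\phi)}\,ds .\tag{5}$$
Then $S_h(t)-S(t)=E_{t/h^\alpha}[h]$, so $\mathcal E_h(x)=\sup_{t>0}\|E_t[h]x\|$. On any set where $\operatorname{Re}\psi\ge c_0|\theta|^\alpha$ and $\langle\psi\rangle\le C_0|\theta|^\alpha$, differentiation under the integral gives
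$$|\theta|^\alpha\langle J_t\rangle\le Ct|\theta|^\alpha(1+t|\theta|^\alpha)e^{-ct|\theta|^\alpha}\le C\Lambda_\alpha(t^{1/\alpha}|\theta|).\tag{6}$$
The constants depend only on $\alpha,c_0,C_0$.

## 4. Proof of Theorem 1

The main idea is that a balanced formula is a *positive* combination of Lagrange interpolation symbols.

Write $\sigma=\sin(\theta/2)$. Since $\psi_P$ is $2\pi$-periodic and $\psi_P(-\theta)=\overline{\psi_P(\theta)}$, it suffices to consider $0\le\theta\le\pi$. There $1-e^{-i\theta}=2\sigma e^{i(\pi-\theta)/2}$, so
$$\psi_P=(2\sigma)^\alpha e^{i\pi\varepsilon}\,T,\qquad T(\theta)=\sum_{j=-l}^rw_{q+j}\,e^{i(j-\varepsilon)\theta}.\tag{7}$$
Likewise
$$\phi=(2\sigma)^\alpha e^{i\pi\varepsilon}g(\sigma^2)^\alpha,\qquad g(s)=\frac{\arcsin\sqrt s}{\sqrt s}.$$
The order conditions say that $T$ is the unique linear combination of the exponentials in (7) with $T=g(\sigma^2)^\alpha+O(\theta^N)$. The factor $g^\alpha$ is familiar from high-order centred differences for the Riesz derivative; compare [7].

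**Lemma 7.** Write $g(s)^\alpha=\sum_{m\ge0}a_ms^m$. Then $a_0=1$, $a_m\ge0$, $\sum a_m=(\pi/2)^\alpha$ and $ma_m\le C_\alpha$.

*Proof.* The coefficients of $g$ are $b_m=\binom{2m}m4^{-m}/(2m+1)$. The ratios
$$\frac{b_{m+1}}{b_m}=\frac{2m+1}{2m+2}\cdot\frac{2m+1}{2m+3}$$
increase with $m$. Kaluza's theorem [14] states that a power series with constant term $1$ and positive log-convex coefficients has reciprocal $1-Q(s)$, where $Q$ has nonnegative coefficients.

The identity $g=1+Qg$ shows that the coefficients of $Q$ are at most $b_m$, and that $Q(1)=1-2/\pi$. Thus $g^\alpha=(1-Q)^{-\alpha}$ has nonnegative coefficients with sum $(\pi/2)^\alpha$.

Finally, $(g^\alpha)'=\alpha\,g^\alpha(1-Q)\,g'$. The series $g^\alpha$ and $1-Q$ have absolutely summable coefficients, and $g'$ has bounded coefficients. So $ma_m$ is bounded. ∎

Let $|l-r|\le1$ and $n=l+r+1$. Let $\ell_j$ be the Lagrange weights for evaluation at $0$ from the nodes $x_j=j-\varepsilon$, $-l\le j\le r$. Put
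$$L(\theta)=\sum_j\ell_je^{ix_j\theta}=1+O(\theta^n),\qquad W=e^{i\pi\varepsilon}L,\qquad\delta=\frac{r-l}2-\varepsilon .$$
Up to a phase, $L$ is the symbol of a classical interpolation scheme for advection; integral formulas like (8) below are known in that setting [10, 15].

If $\varepsilon=0$, then $L\equiv1$. Replacing $(\varepsilon,l,r)$ by $(-\varepsilon,r,l)$ conjugates $L$ and $W$. So it is enough to study $\varepsilon>0$.

**Lemma 8.** Let $0<\varepsilon<\frac12$. There is $\kappa>0$ such that
$$L'(\theta)=-i^{\,l-r+1}\kappa\,\sigma^{n-1}e^{i\delta\theta}.\tag{8}$$
Moreover $\operatorname{Re}W\ge1-2\varepsilon$ on $[0,\pi]$. If $r\ge l$, then also
$$\operatorname{Im}W\ge0>\operatorname{Im}L\quad\text{on }(0,\pi],\qquad\kappa\asymp\sqrt n\,\sin\pi\varepsilon,\tag{9}$$
with absolute constants.

*Proof.* The function $e^{-ix_{-l}\theta}L'(\theta)$ is a polynomial of degree at most $n-1$ in $e^{i\theta}$, and it is $O(\theta^{n-1})$. Hence it is a multiple of $(e^{i\theta}-1)^{n-1}$, and $L'$ is a multiple of $\sigma^{n-1}e^{i\delta\theta}$.

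Interpolating the polynomial $x^n-\prod_j(x-x_j)$ gives
$$\sum_j\ell_jx_j^n=-\prod_j(\varepsilon-j),$$
which has sign $-(-1)^r$. Comparing leading Taylor coefficients at $0$ proves (8).

By (8), $W'=-i\kappa\sigma^{n-1}e^{-i\delta(\pi-\theta)}$, that is,
$$\operatorname{Re}W'=-\kappa\sigma^{n-1}\sin\big(\delta(\pi-\theta)\big),\qquad \operatorname{Im}W'=-\kappa\sigma^{n-1}\cos\big(\delta(\pi-\theta)\big).\tag{10}$$
We have $W(0)=e^{i\pi\varepsilon}$, and $W(\pi)=\sum(-1)^j\ell_j$ is real. Therefore
$$\sin\pi\varepsilon=\kappa\int_0^\pi\sigma^{n-1}\cos\big(\delta(\pi-\theta)\big)\,d\theta.\tag{11}$$

*The case $r\le l$.* Here $-1<\delta<0$, so $\operatorname{Re}W$ increases. Thus $\operatorname{Re}W\ge\cos\pi\varepsilon\ge1-2\varepsilon$.

*The case $r=l+1$.* Here $\delta=\frac12-\varepsilon\in(0,\frac12)$, so $\operatorname{Re}W$ decreases. By (10) and (11),
$$W(\pi)=\cos\pi\varepsilon-\mu_n\sin\pi\varepsilon,$$
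where $\mu_n$ is the mean of the decreasing function $\tan(\delta(\pi-\theta))$ with respect to the positive weight $\sigma^{n-1}\cos(\delta(\pi-\theta))$ on $(0,\pi)$. Since $\sigma^{n-2}$ is nondecreasing, Chebyshev's integral inequality gives $\mu_n\le\mu_2$. For $n=2$ the weights are $\ell_0=1-\varepsilon$ and $\ell_1=\varepsilon$, so $W(\pi)=1-2\varepsilon$. Hence $W(\pi)\ge1-2\varepsilon$ for every even $n$.

*Proof of (9).* Let $r\ge l$, so that $|\delta|<\frac12$. By (10), $\operatorname{Im}W$ decreases to $\operatorname{Im}W(\pi)=0$. By (8), $\operatorname{Im}L'$ equals $-\kappa\sigma^{n-1}\cos\varepsilon\theta$ if $r=l$, and $-\kappa\sigma^{n-1}\sin\delta\theta$ if $r=l+1$. Both are negative on $(0,\pi]$, and $L(0)=1$.

Finally, $\sigma\le\cos(\delta(\pi-\theta))\le1$ and $\int_0^\pi\sigma^m\,d\theta\asymp(m+1)^{-1/2}$. So (11) gives the estimate of $\kappa$. ∎

### Proof of (a)

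Let $P$ be balanced. For $0\le m<N/2$ we have $m\le\min(l,r)$. Let $L_{N-2m}$ be the Lagrange symbol for the pair $(l-m,r-m)$. We claim that
$$\boxed{\,T=\sum_{0\le m<N/2}a_m\,\sigma^{2m}L_{N-2m}\,}\tag{12}$$
Since $\sigma^2=(2-e^{i\theta}-e^{-i\theta})/4$, the right side is a combination of the exponentials in (7). Since $\sigma^{2m}L_{N-2m}=\sigma^{2m}+O(\theta^N)$, it equals $g(\sigma^2)^\alpha+O(\theta^N)$. Uniqueness proves (12).

Lemmas 7 and 8 now give $\operatorname{Re}(e^{i\pi\varepsilon}T)\ge1-2|\varepsilon|$, which is (2). The other hypotheses of Lemma 6 are clear from (7). This proves (a).

For later use, suppose that $P$ is central. By (8) and (9), $|L_n|\le C$ and $|L_n'|\le C\sqrt n$. By (12), $|T|\le C_\alpha$ and $|T'|\le C_\alpha N$. Lemma 6 gives
$$\sup_{t\ge0}\|e^{-t\psi_P}\|_{\mathcal M}\le C_\alpha N.\tag{13}$$

### Proof of (b)

This part reduces to the barrier of [10], and we include the short argument. As $\alpha\to1$, $\psi_P$ converges pointwise to a trigonometric polynomial $\psi_*$. It suffices to show that $\operatorname{Re}\psi_*$ takes a negative value.

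For $q=0$,
$$\psi_*=\sum_{j=-l-1}^r\beta_je^{ij\theta}=i\theta+O(\theta^{N+1}).$$
The case $q=1$ takes the same form after replacing $\theta$ by $-\theta$ and exchanging $l$ and $r$.

As in Lemma 8, $\psi_*'-i$ is a multiple of $\sigma^Ne^{i\delta\theta}$, now with $\delta=(r-l-1)/2$. We have $\sum\beta_jf(j)=f'(0)$ for polynomials $f$ of degree at most $N$. Taking $f(x)=x^{N+1}-\prod_j(x-j)$ gives $\sum\beta_jj^{N+1}=-(-1)^rr!\,(l+1)!$. Hence $\psi_*'-i=-i\kappa\sigma^Ne^{-i\delta(\pi-\theta)}$ with $\kappa>0$, and
$$\operatorname{Re}\psi_*(\theta)=-\kappa\int_0^\theta\sin^N(s/2)\,\sin\big(\delta(\pi-s)\big)\,ds .$$

If $\delta\in\{\frac12,1\}$, this is negative on $(0,\pi]$. Otherwise $|\delta|\ge\frac32$. Let $\theta_1<\theta_2\le\pi$ be the first two positive zeros of $\sin(\delta(\pi-s))$. Then $\theta_1\le\pi/|\delta|=\theta_2-\theta_1$. Translation by $\pi/|\delta|$ maps $(0,\theta_1)$ into $(\theta_1,\theta_2)$, reverses the sign of the integrand, and strictly increases its modulus. So $\operatorname{Re}\psi_*(\theta_1)$ and $\operatorname{Re}\psi_*(\theta_2)$ have opposite signs.

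A negative value of $\operatorname{Re}\psi_P$ excludes stability, because $\|\cdot\|_{\mathcal M}\ge\|\cdot\|_\infty$.

### Proof of (c)

Put $F(z)=e^{-qz}(z/(1-e^{-z}))^\alpha$ and $u=1-e^{-nz}$. The sum $\sum_pw_pe^{(p-q)z}$ is a polynomial in $u$ of degree less than $N$. By the order conditions, it is the Taylor polynomial of $F(-n^{-1}\log(1-u))$. Its constant term is $1$, and its other coefficients are $O(1/n)$.

For $z=i\theta$ we have $|u|\le2$. Hence $\psi_P=\psi_{\{q\}}\cdot(1+O(1/n))$, uniformly in $\theta$. Since $|\psi_{\{q\}}|=|2\sigma|^\alpha$, inequality (2) for $N=1$ shows that Lemma 6 applies when $n$ is large. If $q=0$, all shifts are nonpositive, so $\psi_P\in\mathcal M_+$. ∎

## 5. Proof of Theorem 2

Put $v(\theta)=\big(i\theta/(1+i\theta)\big)^k$. Then $v\in\mathcal M_+$ and $v[s]=(sA)^k(I+sA)^{-k}$. We use a standard equivalence, valid for bounded semigroups, with constants depending only on $k$ and $M$:
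$$\|v[s]x\|\asymp\omega_k(x,s).\tag{14}$$

To prove it, note that for $0\le u\le1$ the function $(1-e^{-iu\theta})(1+1/(i\theta))$ lies in $\mathcal M_+$ with norm at most $3$. This gives $\omega_k(x,s)\le3^kM\|v[s]x\|$.

Conversely, $\|v[s]x\|\le2^kM\|x-y\|+Ms^k\|A^ky\|$ for $y\in D(A^k)$. Take the Steklov mean
$$y=x-\int_{[0,1]^k}\Big(I-G\big(\tfrac sk(u_1+\dots+u_k)\big)\Big)^kx\,du .$$
Then $\|x-y\|\le\omega_k(x,s)$ and
$$s^kA^ky=\sum_{j=1}^k(-1)^{j+1}\binom kj(k/j)^k\,(I-G(js/k))^kx .$$
This proves (14).

Choose $\theta_0>0$ so small that the order condition and the hypotheses of (6) hold for $0<|\theta|\le\theta_0$. By (5) and (6),
$$\langle E_t\rangle\le C|\theta|^\nu\Lambda_\alpha(t^{1/\alpha}|\theta|)\qquad(0<|\theta|\le\theta_0).\tag{15}$$
Fix a smooth function $0\le\chi\le1$, supported in $[-\theta_0,\theta_0]$ and equal to $1$ on $[-\theta_0/2,\theta_0/2]$. By stability, $\sup_t\|E_t\|_{\mathcal M}<\infty$.

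### The upper bound

We use a dyadic decomposition inside $\mathcal M_+$, so that semigroups are covered too. Put
$$\rho=(1-v)^k,\qquad d_0=\sum_{j=0}^{k-1}(1-v)^j,\qquad d(\theta)=\frac{\rho(\theta)-\rho(2\theta)}{v(\theta)} .$$
Then $1-\rho=d_0v$, so $d$ has no pole at $0$. Both $\rho$ and $d$ are rational functions of $z=i\theta$, with poles only in $\{-1,-\frac12\}$, and both are $O(|z|^{-k})$ at infinity. Thus they lie in $\mathcal M_+$, and $\langle\rho\rangle+\langle d\rangle\le C(1+|\theta|)^{-k}$.

Let $a=\min\{\alpha,\nu/2,(k-\nu)/2\}$. We claim that for $f\in\{\rho,d\}$, $\lambda\ge1$ and $t>0$,
$$\|E_t\,f(\lambda\,\cdot)\|_{\mathcal M}\le C\lambda^{-k}+C\lambda^{-\nu}\Lambda_a(t^{1/\alpha}/\lambda).\tag{16}$$

Lemma 5 gives $\|(1-\chi)f(\lambda\,\cdot)\|_{\mathcal M}\le C\lambda^{-k}$, which accounts for the first term. For the remaining part, use (15) together with
$$|\theta|^\nu(1+\lambda|\theta|)^{-k}\le\lambda^{-\nu}\Lambda_a(\lambda|\theta|)^2,\qquad\Lambda_a(s)\Lambda_a(s')\le\Lambda_a(s/s').$$
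These give
$$\langle\chi E_tf(\lambda\,\cdot)\rangle\le C\lambda^{-\nu}\Lambda_a(t^{1/\alpha}/\lambda)\,\Lambda_a(\lambda|\theta|),$$
and Lemma 5 proves (16).

Telescoping gives
$$E_t=E_td_0v+\sum_{j=0}^{J-1}E_t\,d(2^j\cdot)\,v(2^j\cdot)+E_t\,\rho(2^J\cdot).$$
By (16), the last term tends to $0$ in $\mathcal M$ as $J\to\infty$. By (14), $\|v[2^jh]x\|\le C2^{j\nu}\Omega_\nu(x,h)$. Therefore
$$\|E_t[h]x\|\le C\,\Omega_\nu(x,h)\Big(1+\sum_{j\ge0}2^{-j(k-\nu)}+\sum_{j\ge0}\Lambda_a(2^{-j}t^{1/\alpha})\Big).$$
The bracket is bounded independently of $t$.

If $\alpha<1$ and $\psi\in\mathcal M_+$, every factor in the telescoping identity lies in $\mathcal M_+$. The argument then applies to semigroups. This proves (a).

### The lower bound

Assume (3), and take $\theta_0$ so small that also $|\psi-\phi|\ge c|\theta|^{\alpha+\nu}$ for $|\theta|\le\theta_0$.

The set $Z=\{\theta:\operatorname{Re}\psi=\operatorname{Re}\phi\}$ is bounded, because $\psi$ is bounded and $\operatorname{Re}\phi\to\infty$. Choose $t_0>0$ with
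$$t_0|\psi-\phi|\le1\ \text{ on }Z,\qquad t_0|\psi-\phi|\le|\theta/\theta_0|^\alpha\ \text{ for }|\theta|\le\theta_0 .$$
Put $t_j=2^{j\alpha}t_0$.

*High frequencies.* If $E_{t_0}(\theta)=0$, then $t_0(\psi-\phi)(\theta)\in2\pi i\mathbb Z$. This forces $\theta\in Z$, then $\psi(\theta)=\phi(\theta)$, and hence $\theta=0$. So
$$D=e^{t_0\psi}E_{t_0}=1-e^{t_0\psi}e^{-t_0\phi}\in1+\mathcal FL^1$$
vanishes only at $0$. The function $|D|^2+\chi(2\,\cdot)\in1+\mathcal FL^1$ has no zeros, so it is invertible in $\mathcal M$ by Wiener's lemma. Put
$$f_*=\frac{(1-\chi)\,e^{t_0\psi}\,\overline D}{|D|^2+\chi(2\,\cdot)}\in\mathcal M .$$
Since $(1-\chi)\chi(2\,\cdot)=0$, we have $f_*E_{t_0}=1-\chi$.

*Low frequencies.* For $j\ge0$ let $\eta_j=\chi(2^j\cdot)-\chi(2^{j+1}\cdot)$. On its support, $\theta_0/4\le2^j|\theta|\le\theta_0$, and so
$$|t_j\phi|\le C,\qquad c2^{-j\nu}\le|t_j(\psi-\phi)|\le1 .$$
Since $|e^{-w}-1|\ge|w|/4$ for $|w|\le1$, we get $|E_{t_j}|\ge c2^{-j\nu}$ there. By (15), $\langle E_{t_j}\rangle\le C2^{-j\nu}$. Hence $\langle1/E_{t_j}\rangle\le C2^{j\nu}$ on the support of $\eta_j$.

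For $\lambda\ge1$ put $f_j=v(\lambda\,\cdot)\,\eta_j/E_{t_j}$. Lemma 5 gives
$$\sum_{j\ge0}\|f_j\|_{\mathcal M}\le C\sum_{j\ge0}2^{j\nu}\min\{1,(\lambda2^{-j})^k\}\le C\lambda^\nu .$$
The identity
$$v(\lambda\,\cdot)=v(\lambda\,\cdot)f_*E_{t_0}+\sum_{j\ge0}f_jE_{t_j}$$
holds pointwise, and the series converges in $\mathcal M$. Applying the calculus gives $\|v[\lambda h]x\|\le C\lambda^\nu\mathcal E_h(x)$ for all $\lambda\ge1$. By (14), $\Omega_\nu(x,h)\le C\mathcal E_h(x)$.

### Necessity of (3)

For $\theta\ne0$ take $X=\mathbb C$, $G(s)=e^{-i\theta s}$ and $x=h=1$. Stability implies $\operatorname{Re}\psi\ge0$, so $|J_t|\le1/\operatorname{Re}\phi$. By (5),
$$\mathcal E_1(1)\le\frac{|\psi(\theta)-\phi(\theta)|}{|\theta|^\alpha\cos\pi\varepsilon}.$$
Taking $s=\max\{1,\pi/|\theta|\}$ in the definition of $\Omega_\nu$ gives $\Omega_\nu(1,1)\ge c\min\{1,|\theta|^\nu\}$. So the reverse inequality implies both conditions in (3). ∎

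## 6. Proof of Theorem 3

Let $\psi=\psi_P$ be central. All constants in this section depend only on $\alpha$. We write the proof for $\varepsilon>0$. For $\varepsilon<0$ take complex conjugates in Lemma 8. For $\varepsilon=0$ only (4) is claimed, and the functions $H_n$ below vanish.

### The remainder

By (12), on $[0,\pi]$ we have
$$\psi-\phi=(2\sigma)^\alpha e^{i\pi\varepsilon}\sigma^NH(\sigma),\qquad H=\sum_{m<N/2}a_mH_{N-2m}-\sum_{m\ge N/2}a_m\sigma^{2m-N},\tag{17}$$
where $H_n=(L_n-1)/\sigma^n$. Let $\kappa_n$ be the constant in (8) for $L_n$. Integrating (8) and substituting $\sin(\vartheta/2)=u\sigma$ gives
$$H_n(\sigma)=-2\,i^{\,l-r+1}\kappa_n\int_0^1u^{n-1}\,\frac{e^{2i\delta\arcsin(u\sigma)}}{\sqrt{1-u^2\sigma^2}}\,du .\tag{18}$$

Let $0\le\sigma\le\sigma_*:=\sin(3/2)<1$. By (9) and (18), $|H_n|+|H_n'|\le Cn^{-1/2}$. Moreover
$$\sum_{m<N/2}a_m(N-2m)^{-1/2}\le CN^{-1/2}.$$
To see this, use $\sum a_m<\infty$ for $m\le N/4$, and $a_m\le C/N$ for $m>N/4$. The second sum in (17) and its derivative are $O(1/N)$, again because $a_m\le C/N$. Hence $|H|+|H'|\le CN^{-1/2}$ on $[0,\sigma_*]$.

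It follows that $U=(\psi-\phi)/\sigma^N$ satisfies
$$\langle U\rangle\le CN^{-1/2}|\theta|^\alpha\qquad(0<|\theta|\le3).\tag{19}$$

### Proof of (4)

Since $N\sigma_*^N$ is bounded, (19) gives $\langle\psi\rangle\le C|\theta|^\alpha$ for $|\theta|\le3$. Together with (2), this shows that (6) holds there uniformly in $N$.

Now let $\chi$ be a fixed smooth cutoff, supported in $[-3,3]$ and equal to $1$ on $[-\frac52,\frac52]$. By (5),
$$\Big(\frac2\theta\Big)^NE_t=-\Big(\frac{2\sigma}\theta\Big)^N\chi\,UJ_t+(1-\chi)\Big(\frac2\theta\Big)^NE_t .$$

The function $2\sigma/\theta$ is the Fourier transform of a probability measure. So, by (6), (19) and Lemma 5, the first term has $\mathcal M$-norm at most $CN^{-1/2}$.

Lemma 5 with $a=1$ gives $\|(1-\chi)(2/\theta)^N\|_{\mathcal M}\le CN(4/5)^N$. By (13), the second term therefore has norm at most $CN^2(4/5)^N\le C'N^{-1/2}$.

Thus $E_t=(i\theta)^Nf_t$ with $\|f_t\|_{\mathcal M}\le C2^{-N}N^{-1/2}$. For $x\in D(A^N)$, apply the identity
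$$E_t\,(1+i\theta)^{-N}=f_t\,\big(i\theta/(1+i\theta)\big)^N$$
to the vector $(I+hA)^Nx$. This gives $E_t[h]x=f_t[h]\,h^NA^Nx$, and (4) follows.

### Proof of (3)

By (18), $H_n(0)=-2i^{\,l-r+1}\kappa_n/n$. If $N$ is odd, all nonzero contributions to $H(0)$ in (17) are positive multiples of $-i$. If $N$ is even, they are all negative. There is no cancellation, so by (9)
$$|H(0)|\ge2\kappa_N/N\ge c_\alpha N^{-1/2}.\tag{20}$$
By (17), $|\psi-\phi|\sim2^{-N}|H(0)|\,|\theta|^{\alpha+N}$ as $\theta\to0$. This is the first condition in (3).

By (2), (9) and (12), on $(0,\pi]$ we have
$$\operatorname{Re}\psi>0,\qquad\operatorname{Im}\psi\ge0,\qquad\operatorname{Im}(e^{-i\pi\varepsilon}\psi)<0 .$$
By symmetry and periodicity, $|\arg\psi(\theta)|<\pi|\varepsilon|$ for all $\theta\notin2\pi\mathbb Z$, while $\psi=0$ on $2\pi\mathbb Z$. For $\theta\ne0$, however, $\phi(\theta)\ne0$ and $|\arg\phi(\theta)|=\pi|\varepsilon|$. This proves the second condition in (3).

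### Sharpness of the constant

In a model case, suppose that $\mathcal E_h(x)\le Kh^N\|A^Nx\|$ for all $x\in D(A^N)$. Test this on $x_R(y)=e^{i\theta y/h}\eta(y/R)$, with $0\ne\eta\in C_c^\infty(\mathbb R)$. As $R\to\infty$,
$$\frac{\|E_t[h]x_R\|}{\|x_R\|}\to|E_t(\theta)|,\qquad\frac{h^N\|A^Nx_R\|}{\|x_R\|}\to|\theta|^N .$$
Hence $K\ge|E_t(\theta)|/|\theta|^N$ for all $t>0$ and $\theta\neq0$.

Take $t=\theta^{-\alpha}$ and let $\theta\downarrow0$. Then $\theta^\alpha J_t(\theta)\to e^{-\phi(1)}$. So (5), (17) and (20) give
$$K\ge e^{-1}2^{-N}|H(0)|\ge c_\alpha2^{-N}N^{-1/2}.\qquad∎$$
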